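\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\conv}{conv}

\title{One Cubic Equation for the Tropical Lines\\ on an Octanomial Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Panizzut, Sert\"oz and Sturmfels proved by computer that the $27$ lines on a
tropically smooth octanomial cubic surface over $\QQ_p$, where $p \geq 5$, have
distinct tropicalizations and are defined over $\QQ_p$. We give a short proof by hand.
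It rests on the Newton polygon of a single cubic polynomial and needs no
classification of triangulations. It works over every Henselian valued field,
including $\QQ_2$ and $\QQ_3$.
\end{abstract}

\section{Introduction}

An \emph{octanomial surface} $S \subset \PP^3$ is the zero set of a cubic form
\begin{equation}
\label{eq:F}
F \,=\, xy \cdot \ell \,+\, zw \cdot m, \qquad \text{where} \quad
\begin{matrix}
\ell &=& ex + fy + az + bw, \\
m &=& cx + dy + gz + hw.
\end{matrix}
\end{equation}
The coefficients $a,b,\ldots,h$ belong, in this order, to the exponent vectors in
\begin{equation}
\label{eq:A}
\mathcal{A} \,=\,
\bigl\{ (1110), (1101), (1011), (0111), (2100), (1200), (0021), (0012) \bigr\}.
\end{equation}
Over a valued field, the valuations of the coefficients induce a regular subdivision
of the polytope $\conv(\mathcal{A})$. One calls $S$ \emph{tropically smooth} if all
eight coefficients are nonzero and this subdivision is a unimodular triangulation.

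Panizzut, Sert\"oz and Sturmfels introduced these surfaces in \cite{PSS}. Their main
theorem \cite[Theorem~3.5]{PSS} concerns a tropically smooth $S$ over $\QQ_p$ with
$p \geq 5$. It says that no two of the $27$ lines on $S$ have the same tropicalization,
and that each line is defined over $\QQ_p$. We reprove this theorem, with no
restriction on the characteristic of the field or of its residue field
(Theorem~\ref{thm:main}).

The only earlier proof we know is the original one. It starts from a primary
decomposition of the universal Fano scheme, which sorts the lines into nine singletons
and six triples. Next come $22$ minimal polynomials for the Pl\"ucker coordinates
of the triples, and a list of the $53$ regular unimodular triangulations of
$\conv(\mathcal{A})$, in ten symmetry classes. For each class and each triple, a computer
search then finds a polynomial whose roots have three different valuations.

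We keep two ideas from that proof: vanishing Pl\"ucker coordinates separate the
$15$ groups of lines, and a Newton polygon separates the lines within a triple.
What is new is that the one polynomial
\begin{equation}
\label{eq:P}
\begin{aligned}
P(t) \,&=\, t\,(a+gt)(b+ht) \,-\, (e+ct)(f+dt) \\
&=\, gh\, t^3 \,+\, (ah+bg-cd)\, t^2 \,+\, (ab-cf-de)\, t \,-\, ef
\end{aligned}
\end{equation}
serves for all six triples and for all unimodular triangulations. The shape of its
Newton polygon follows directly from the definition of unimodularity.

The algebra behind (\ref{eq:P}) is classical. An equation
$l_1l_2l_3 + m_1m_2m_3 = 0$ in six linear forms is known as a Cayley--Salmon equation;
see Hahn, Lamboglia and Vargas \cite{HLV}. It exhibits nine lines, and the other $18$
are obtained by solving one cubic equation. This method goes back to Schl\"afli
\cite{Sch}, and a modern treatment is due to Elsenhans and Jahnel \cite{EJ}.
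Kaneko \cite{Kan} used Cayley--Salmon equations to bring every smooth cubic surface
over an algebraically closed field into the form (\ref{eq:F}).

There are two further sections. Section~\ref{sec2} makes no use of valuations. There we
give a criterion for $S$ to be smooth, and we express its lines through the roots of $P$.
In Section~\ref{sec3} we determine the valuations of these roots and deduce the theorem.

The proof uses no result of \cite{PSS} and no computer. Beyond the basics of
tropicalization and Newton polygons, we quote only the theorem of Cayley and Salmon:
a smooth cubic surface over an algebraically closed field, of any characteristic,
contains exactly $27$ lines \cite[Chapter~IV]{Man}. We do not address the analogous
conjecture for cubics with full support \cite[Conjecture~4.1]{PSS}.

\section{Equations and Lines} \label{sec2}

Let $S$ be the surface (\ref{eq:F}) over any field $K$. Points, lines and roots are taken
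over the algebraic closure $\overline{K}$. We call $S$ \emph{nondegenerate} if
$a,b,\ldots,h$ are nonzero, $P$ has three distinct roots, and none of the following
binomials vanishes:
\begin{equation}
\label{eq:binomials}
ac-eg, \qquad ad-fg, \qquad bc-eh, \qquad bd-fh.
\end{equation}
We abbreviate $\,\alpha = e+ct$, $\,\beta = f+dt$, $\,\gamma = a+gt\,$ and
$\,\delta = b+ht$. In this notation,
\begin{equation}
\label{eq:pencil}
\ell + tm \,=\, \alpha x + \beta y + \gamma z + \delta w
\qquad \text{and} \qquad P(t) \,=\, t\gamma\delta - \alpha\beta .
\end{equation}
The polynomials $\ell, m, F, P$ are fixed by each of the two substitutions
$$
(x \leftrightarrow y,\,\, c \leftrightarrow d,\,\, e \leftrightarrow f)
\qquad \text{and} \qquad
(z \leftrightarrow w,\,\, a \leftrightarrow b,\,\, g \leftrightarrow h).
$$
These generate a group $G \simeq (\ZZ/2\ZZ)^2$ that permutes the binomials
(\ref{eq:binomials}). Applying an element of $G$ to a formula for a line on $S$
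again gives a formula for a line on $S$.

\begin{proposition} \label{prop:smooth}
A nondegenerate octanomial surface is smooth.
\end{proposition}

\begin{proof}
Consider a point of $S$ at which all four partial derivatives vanish:
$$
\begin{matrix}
F_x \,=\, y\ell + e\,xy + c\,zw, &\quad& F_z \,=\, wm + a\,xy + g\,zw, \\
F_y \,=\, x\ell + f\,xy + d\,zw, && F_w \,=\, zm + b\,xy + h\,zw.
\end{matrix}
$$
If one of its coordinates is zero, then these equations force $xy = zw = 0$, because
$abcd \neq 0$. By symmetry we may assume $x=z=0$. This leaves
$y(fy+bw) = w(dy+hw) = 0$, which has no solution in $\PP^1$ since $fh(bd-fh) \neq 0$.

Hence $xyzw \neq 0$. Put $t = zw/(xy)$. The equation $F=0$ now reads $\ell + tm = 0$,
and the vanishing of the derivatives reads
$\,\alpha x = \beta y = -\ell\,$ and $\,\gamma z = \delta w = \ell$.
It follows that $xy\,P(t) = \ell^2 - \ell^2 = 0$ and
$$
xy\,P'(t) \,=\, xy\,\gamma\delta + zw\,(g\delta + h\gamma) - xy\,(c\beta + d\alpha)
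\,=\, \ell^2/t + \ell m \,=\, 0 .
$$
So $t$ is a multiple root of $P$, contrary to our assumption.
\end{proof}

The Pl\"ucker coordinates $p_{ij}$ of a line are the $2 \times 2$ minors of a
$2 \times 4$ matrix whose rows span it. The indices $0,1,2,3$ stand for $x,y,z,w$.
We define the \emph{type} of the line to be the set of all $ij \in \{02,03,12,13\}$
with $p_{ij} = 0$. The group $G$ permutes these four pairs simply transitively.

\begin{proposition} \label{prop:lines}
Let $S$ be nondegenerate. Its $27$ lines are the following lines and their images
under $G$. Here $t$ runs over the roots of $P$, and the last column counts the lines
obtained from each row.
$$
\small
\begin{array}{cccc}
\text{line} & (p_{01}:p_{02}:p_{03}:p_{12}:p_{13}:p_{23}) & \text{type} & \text{count} \\ \hline
x=z=0 & (0:0:0:0:1:0) & \{02,03,12\} & 4 \\
x=m=0 & (0:0:0:h:-g:d) & \{02,03\} & 2 \\
z=\ell=0 & (b:0:-f:0:e:0) & \{02,12\} & 2 \\
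\ell=m=0 & (ah{-}bg : bd{-}fh : fg{-}ad : eh{-}bc : ac{-}eg : de{-}cf) & \emptyset & 1 \\
L_t & (\gamma\delta : 0 : -\beta\gamma : \alpha\delta : 0 : \alpha\beta) & \{02,13\} & 2 \cdot 3 \\
M_t & (h\gamma t : 0 : f\gamma : h\alpha t : (ac-eg)t : -f\alpha) & \{02\} & 4 \cdot 3
\end{array}
$$
Nine types belong to one line each. Six types belong to a triple of lines indexed by
the roots of $P$. For each triple there are indices $ij, kl$ and a constant
$\kappa \in K^*$ such that the line with index $t$ satisfies
\begin{equation}
\label{eq:recover}
t \,=\, \kappa \cdot p_{ij}/p_{kl}.
\end{equation}
\end{proposition}

\begin{proof}
The lines in the first four rows visibly lie on $S$. Let $t$ be a root of $P$, so
$\alpha\beta = t\gamma\delta$. We have $t \neq 0$ because $ef \neq 0$. If one of
$\alpha,\beta,\gamma,\delta$ were zero, then one of $\alpha,\beta$ and one of
$\gamma,\delta$ would be zero. This is impossible, as the binomials (\ref{eq:binomials})
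equal $c\gamma - g\alpha$, $\,d\gamma - g\beta$, $\,c\delta - h\alpha$ and
$d\delta - h\beta$. Thus $t\alpha\beta\gamma\delta \neq 0$.

We restrict $F$ to the plane $\alpha x + \gamma z = 0$. On this plane,
$\ell + tm = \beta y + \delta w$ and $\beta z = -t\delta x$. Therefore
$$
\beta F \,=\, \beta\, xy\,(\ell + tm) \,+\, m\,(\beta zw - t\beta xy)
\,=\, x\,(\beta y + \delta w)\,(\beta y - tm).
$$
Let $L_t$ and $M_t$ be the lines on $S$ that are cut out in this plane by the second
and the third factor. Since $\beta y - tm = fy - t(cx+gz+hw)$, they are the row spans of
$$
\begin{pmatrix} \gamma & 0 & -\alpha & 0 \\ 0 & \delta & 0 & -\beta \end{pmatrix}
\qquad \text{and} \qquad
\begin{pmatrix} h\gamma & 0 & -h\alpha & eg-ac \\ 0 & ht & 0 & f \end{pmatrix}.
$$
Taking minors gives the last two rows of the table. From these we read off
$$
t \,=\, p_{23}/p_{01} \,\,\,\text{ for } L_t
\qquad \text{and} \qquad
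t \,=\, (f/h) \cdot p_{01}/p_{03} \,\,\,\text{ for } M_t .
$$
Applying $G$ yields (\ref{eq:recover}) for the other triples.

The types are as listed because the coefficients, the binomials (\ref{eq:binomials})
and $t\alpha\beta\gamma\delta$ are nonzero. Their $G$-orbits have sizes $4,2,2,1,2,4$,
and they partition the $15$ proper subsets of $\{02,03,12,13\}$. The three lines in a
triple differ by (\ref{eq:recover}). We have thus found $9 + 6 \cdot 3 = 27$ distinct
lines. By Proposition~\ref{prop:smooth} and the theorem of Cayley and Salmon,
there are no others.
\end{proof}

\section{Triangulations and Valuations} \label{sec3}

From now on, $K$ has a valuation $\val : K \to \RR \cup \{\infty\}$, and we fix an
extension of it to $\overline{K}$. By a \emph{monomial} we mean a formal product of the
letters $a,b,\ldots,h$. Its \emph{valuation} is that of the corresponding element of $K$.
Its \emph{degree} in $\ZZ^4$ is the sum of the corresponding vectors in (\ref{eq:A}).
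For instance, $\deg(ab) = (2211)$.

We spell out what it means for $S$ to be tropically smooth. The polytope
$\conv(\mathcal{A})$ is covered by tetrahedra $\sigma$ with vertices in $\mathcal{A}$,
each of which has two properties:
\begin{enumerate}
\item[(i)] There is a linear function $\varphi : \RR^4 \to \RR$ such that
$\val(s) \geq \varphi(\deg s)$ for every letter $s$, with equality if and only if
$\deg s$ is a vertex of $\sigma$.
\item[(ii)] The vertices of $\sigma$ are a basis of the lattice of vectors in $\ZZ^4$
with coordinate sum divisible by $3$.
\end{enumerate}
Property (i) says that $\sigma$ is a cell of the regular subdivision, and (ii) says that
it is unimodular. The next lemma is a form of the well-known link between unimodular
triangulations and squarefree initial ideals
\cite[Theorem~8.3 and Corollary~8.9]{Stu}. We include its proof.

\begin{lemma} \label{lem:leading}
Let $S$ be tropically smooth. In each degree that occurs, exactly one monomial has
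least valuation. Call it the \emph{leading monomial} of that degree.
The square of a leading monomial is again a leading monomial.
\end{lemma}

\begin{proof}
Let $u$ be the degree of a product of $k \geq 1$ letters. Choose a tetrahedron $\sigma$
that contains $u/k$. By (i), a monomial of degree $u$ has valuation at least
$\varphi(u)$, with equality if and only if all its letters come from vertices of $\sigma$.
By (ii), the vector $u$ is an integer combination of these vertices in exactly one way.
The coefficients are nonnegative since $u/k \in \sigma$. Hence exactly one monomial
$\mu$ attains the bound. The same tetrahedron serves for the degree $2u$, and there the
bound is attained by $\mu^2$.
\end{proof}

\begin{proposition} \label{prop:roots}
If $S$ is tropically smooth, then the roots of $P$ have three distinct valuations,
and $S$ is nondegenerate.
\end{proposition}

\begin{proof}
From (\ref{eq:A}) we obtain the complete lists of monomials in five degrees:
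$$
\begin{array}{c|ccccc}
\text{degree} & (3300) & (2211) & (1122) & (0033) & (2121) \\ \hline
\text{monomials} & ef & ab,\, cf,\, de & ah,\, bg,\, cd & gh & ac,\, eg
\end{array}
$$
The last column and Lemma~\ref{lem:leading} give $\val(ac) \neq \val(eg)$. By symmetry,
all four binomials (\ref{eq:binomials}) are nonzero.

Let $\mu_0,\mu_1,\mu_2,\mu_3$ be the leading monomials in the first four columns, and put
$v_i = \val(\mu_i)$. The coefficients of $1,t,t^2,t^3$ in (\ref{eq:P}) are signed sums
over these columns. Each sum has a unique term of least valuation, so the coefficient of
$t^i$ has valuation $v_i$. The monomial $\mu_0\mu_2$ has the same degree as the leading
monomial $\mu_1^2$. It differs from $\mu_1^2$, because it contains the letter $e$ exactly
once. Likewise, $\mu_1\mu_3$ has the same degree as $\mu_2^2$, and it contains $g$ exactly
once. Lemma~\ref{lem:leading} implies
$$
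v_0 + v_2 \,>\, 2v_1 \qquad \text{and} \qquad v_1 + v_3 \,>\, 2v_2 .
$$
So all four points $(i,v_i)$ are vertices of the Newton polygon of $P$. The valuations
of the roots are the negatives of its slopes \cite[\S II.6]{Neu}, namely
$\,v_0 - v_1 > v_1 - v_2 > v_2 - v_3$. In particular, the roots are distinct.
\end{proof}

The tropicalization $\trop(\Lambda)$ of a line $\Lambda \subset \PP^3$ lives in the
tropical projective space $\mathbb{TP}^3$, a closed tetrahedron whose facets correspond to the
coordinate planes \cite[\S 6.2]{MS}. It is a standard fact that $\trop(\Lambda)$ carries
the same information as the vector $(\val(p_{ij}))$ in $(\RR \cup \{\infty\})^6$, taken up
to an additive constant.

We recall why $\trop(\Lambda)$ determines this vector, which is the direction needed for
the theorem. Row $i$ of the skew-symmetric matrix $(p_{ij})$ is zero if $\Lambda$ lies in
the $i$-th coordinate plane. Otherwise it is the point where $\Lambda$ meets that plane.
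So the $i$-th facet of $\mathbb{TP}^3$ either contains $\trop(\Lambda)$, or meets it in one
point, which gives the valuations in row $i$ up to a constant. The constants of rows $i$
and $j$ are tied together whenever $p_{ij} = -p_{ji} \neq 0$. These ties connect all
nonzero rows, since the matrix has rank two.

\begin{theorem} \label{thm:main}
Let $S$ be a tropically smooth octanomial surface over a valued field $K$. Then $S$ is
smooth, and the tropicalizations of its $27$ lines in $\mathbb{TP}^3$ are pairwise
distinct. If $K$ is Henselian, for instance $K = \QQ_p$ for any prime $p$, then each of
the $27$ lines is defined over $K$.
\end{theorem}

\begin{proof}
The surface is nondegenerate by Proposition~\ref{prop:roots}, so
Propositions~\ref{prop:smooth} and~\ref{prop:lines} apply. Suppose that two different
lines on $S$ have the same tropicalization. Then they have the same type, so they lie in
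one triple, where they are indexed by two different roots $t$ and $t'$ of $P$. The
valuation of $p_{ij}/p_{kl}$ is also the same for both lines. Now (\ref{eq:recover}) gives
$\val(t) = \val(t')$, which contradicts Proposition~\ref{prop:roots}.

If $K$ is Henselian, then the extension of $\val$ to $\overline{K}$ is unique, so all
roots of an irreducible polynomial in $K[t]$ have the same valuation. Hence $P$ splits
into linear factors over $K$. All Pl\"ucker coordinates in Proposition~\ref{prop:lines}
then lie in $K$.
\end{proof}

We end with two examples. The second shows that unimodularity cannot be dropped.

\begin{example}
Let $\val(a,b,\ldots,h) = (4,1,7,2,9,5,9,9)$. This is the first weight vector listed in
\cite[Theorem~2.5]{PSS}. The leading monomials $\mu_0,\ldots,\mu_3$ are $ef, ab, cd, gh$,
with valuations $14,5,9,18$. Hence the roots of $P$ have valuations $9,-4,-9$. The line
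$M_t$ meets $\{x=z=0\}$ in the point $(0:ht:0:f)$. So the three tropical lines
$\trop(M_t)$ reach the corresponding edge of $\mathbb{TP}^3$ at the positions
$\val(y/w) = 13,\,0,\,-5$.
\end{example}

\begin{example}
Over $\QQ_5$, take $a=b=c=d=5$ and $e=f=g=h=1$. The subdivision is a triangulation, with
cells $aefg$, $befh$, $cegh$, $dfgh$ and $efgh$. The last cell has normalized volume $3$.
The binomials (\ref{eq:binomials}) all equal $24$, and
$$
P(t) \,=\, (t-1)(t^2-14t+1)
$$
has the roots $1$ and $7 \pm 4\sqrt{3}$. So $S$ is nondegenerate. At each root,
$t,\alpha,\beta,\gamma,\delta$ have valuation $0$. Every triple therefore has a single
tropicalization, and the $27$ lines give only $15$ tropical lines. As $3$ is not a square
in $\QQ_5$, formula (\ref{eq:recover}) shows that twelve of the lines are not defined over
$\QQ_5$.
\end{example}

\begin{small}
\begin{thebibliography}{9}

\bibitem{EJ}
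A.-S.~Elsenhans and J.~Jahnel:
\emph{Cubic surfaces with a Galois invariant pair of Steiner trihedra},
Int.~J.~Number Theory {\bf 7} (2011), {\tt arXiv:1006.1474}.

\bibitem{HLV}
M.~A.~Hahn, S.~Lamboglia and A.~Vargas:
\emph{A short note on Cayley--Salmon equations},
Le Matematiche {\bf 75} (2020) 559--574.

\bibitem{Kan}
C.~Kaneko:
\emph{The octanomial normal forms of cubic surfaces with applications to automorphisms},
{\tt arXiv:2311.11678}.

\bibitem{MS}
D.~Maclagan and B.~Sturmfels:
\emph{Introduction to Tropical Geometry},
Graduate Studies in Mathematics {\bf 161}, American Mathematical Society, 2015.

\bibitem{Man}
Yu.~I.~Manin:
\emph{Cubic Forms: Algebra, Geometry, Arithmetic},
second edition, North-Holland, 1986.

\bibitem{Neu}
J.~Neukirch:
\emph{Algebraic Number Theory}, Springer, 1999.

\bibitem{PSS}
M.~Panizzut, E.~C.~Sert\"oz and B.~Sturmfels:
\emph{An octanomial model for cubic surfaces},
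Le Matematiche {\bf 75} (2020), {\tt arXiv:1908.06106}.

\bibitem{Sch}
L.~Schl\"afli:
\emph{An attempt to determine the twenty-seven lines upon a surface of the third order,
and to divide such surfaces into species in reference to the reality of the lines upon
the surface},
Quart.~J.~Pure Appl.~Math. {\bf 2} (1858).

\bibitem{Stu}
B.~Sturmfels:
\emph{Gr\"obner Bases and Convex Polytopes},
University Lecture Series {\bf 8}, American Mathematical Society, 1996.

\end{thebibliography}
\end{small}

\end{document}
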